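# Poisson deformations of Kähler structures without a smallness assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goto showed that a holomorphic Poisson structure $\sigma$ on a compact Kähler manifold gives generalized Kähler structures $(\mathcal J_{t\sigma},\psi_t)$ for small $t$, and that these restrict to all Poisson submanifolds. We prove this for every real $t$, with any prescribed Kähler class, on all Kähler Poisson surfaces and on three classes of Poisson manifolds of arbitrary dimension. These include all the Poisson manifolds exhibited in Goto's paper. On surfaces we also classify the generalized Kähler structures of symplectic type by their cohomology class and volume form.

## 1. Introduction

Throughout, $(X,J)$ is a compact connected complex manifold of dimension $n$, and $\sigma$ is a holomorphic Poisson structure. Put $Q=4\operatorname{Im}\sigma$. The associated generalized complex structure is
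$$\mathcal J_\sigma=\begin{pmatrix}J&Q\\0&-J^*\end{pmatrix}.$$
We abbreviate "generalized Kähler" to GK. For $\alpha\in H^2(X,\mathbb R)$, let $\mathcal{GK}_{\sigma,\alpha}$ be the set of closed real forms $F\in\alpha$ that tame $J$ and satisfy
$$FJ+J^*F=FQF. \tag{1}$$
This is the space of GK structures of symplectic type with one complex structure equal to $J$ and Hitchin Poisson tensor $Q$ [ASU, APS].

### Known results

On a compact Kähler manifold, Goto [Go1, Go2] constructed closed pure spinors $\psi_t$ such that $(\mathcal J_{t\sigma},\psi_t)$ is GK for small $t$. He proved that Poisson submanifolds are GK submanifolds and that the class $[\sigma\cdot\omega]$ is unobstructed. Hitchin [H2] extended the last statement to arbitrary $(1,1)$-classes.

Hitchin [H1], Goto [Go3] and Gualtieri [Gu1, Gu2] constructed elements of $\mathcal{GK}_{t\sigma,\alpha}$, again for small $t$. The recent existence theory of Apostolov, Pym and Streets [APS] is also for small $t$.

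Large Poisson tensors were known to occur in special situations: hyperkähler and flat manifolds, toric structures [Bo, ASU], and real bivectors of Hamiltonian torus actions [Go4].

For the topology of $\mathcal{GK}_{\sigma,\alpha}$, the torus-invariant part is connected in the toric case [ASU]. Streets [S] proved contractibility on Calabi–Yau manifolds, and notes that connectedness might fail in general.

### New results

**Theorem A.** *Let $X$ be Kähler, and assume one of the following.*

* **(a)** *$n=2$.*
* **(b)** *$\sigma=\sum c_{jk}V_j\wedge V_k$, where the $c_{jk}$ are constants and the $V_j$ are commuting holomorphic vector fields.*
* **(c)** *$X=\mathbb{CP}^n$, and $\sigma$ is induced by a quadratic Poisson structure on $\mathbb C^{n+1}$ with nonconstant homogeneous Casimir polynomials $P_1,\dots,P_N$ such that $\sigma$ vanishes on $Z=\{P_1=\dots=P_N=0\}$.*
* **(d)** *$c_1(X)=0$ in $H^2(X,\mathbb R)$.*

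*Then for every Kähler class $\alpha$ there are smooth families of closed real 2-forms $b_t,\omega_t$, defined for **all** $t\in\mathbb R$, such that $b_0=0$, $\omega_0$ is Kähler, $[\omega_t]=\alpha$, and*
$$(\mathcal J_{t\sigma},\psi_t),\qquad \psi_t=e^{b_t-i\omega_t},$$
*is a GK structure with one pure spinor. For every $t$, every Poisson submanifold $M$ is a GK submanifold, and the pullback of $\psi_t$ is the pure spinor of its induced structure.*

We use the sign convention for $\psi_t$ of Goto's later papers.

The condition $[\omega_t]=\alpha$ is essential. For $t>0$, the pair $(\mathcal J_{t\sigma},e^{b-i\omega})$ is GK exactly when $(\mathcal J_\sigma,e^{t(b-i\omega)})$ is. So Goto's theorem gives GK partners of $\mathcal J_\sigma$ along a short initial segment of each ray of the Kähler cone. Theorem A gives them on the whole cone.

In (b), the vector fields need not be Hamiltonian or come from a torus action. Case (c) contains every Jacobian structure
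$$\{f,g\}=\frac{df\wedge dg\wedge dP_1\wedge\dots\wedge dP_{n-1}}{dz_0\wedge\dots\wedge dz_n},\qquad \sum\deg P_j=n+1.$$
Indeed, at a common zero of the $P_j$ this bivector either vanishes or spans a plane containing the Euler vector, so it projects to zero. Examples on $\mathbb{CP}^3$ are the Sklyanin structures and Goto's structures $\beta_F$, for which $P_1=F$ and $P_2=z_0^{4-\deg F}$. Case (d) is an easy consequence of Yau's theorem. It is included because (a) needs it, and I claim no novelty for it.

Case (a) follows from a Calabi–Yau theorem for GK surfaces. On a surface, write locally $\sigma=f\,\partial_1\wedge\partial_2$. For a smooth positive volume form $\mu=m\,dz_1\wedge dz_2\wedge d\bar z_1\wedge d\bar z_2$, put
$$\sigma\lrcorner\mu=fm\,d\bar z_1\wedge d\bar z_2,\qquad |\sigma|_\mu^2=|f|^2m,\qquad \mathcal V(\sigma)=\int_X\frac{\mu}{|\sigma|^2_\mu}\in(0,\infty].$$
These are independent of the coordinates, and $\mathcal V(\sigma)$ is independent of $\mu$. For a holomorphic 2-form $\Omega=g\,dz_1\wedge dz_2$, the function $\langle\sigma,\Omega\rangle=fg$ is constant.

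**Theorem B.** *Let $n=2$. Then $\mathcal{GK}_{\sigma,\alpha}$ is nonempty if and only if*

* **(i)** *$\alpha$ contains a form taming $J$;*
* **(ii)** *$\alpha\cdot[\Omega]=\langle\sigma,\Omega\rangle\,\alpha^2/2$ for every holomorphic 2-form $\Omega$;*
* **(iii)** *$\alpha^2/2<\mathcal V(\sigma)$.*

*In that case $F\mapsto F^2/2$ is a homeomorphism, in the $C^\infty$ topologies, from $\mathcal{GK}_{\sigma,\alpha}$ onto the convex set*
$$\mathcal M=\Big\{\mu>0:\ \int_X\mu=\alpha^2/2,\quad |\sigma|_\mu<1\Big\}.$$
*In particular, $\mathcal{GK}_{\sigma,\alpha}$ is contractible whenever it is nonempty.*

**Corollary C.** *Let $X$ be a Kähler surface, and suppose that $\sigma\not\equiv0$ has a zero. Then $\mathcal{GK}_{\sigma,\alpha}\neq\emptyset$ exactly when $\alpha$ is a Kähler class. Every Kähler form $\omega$ extends to a smooth family $F_t\in\mathcal{GK}_{t\sigma,[\omega]}$, defined for all $t\in\mathbb C$, with $F_0=\omega$.*

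For real $t$, the complex structures $J-tQF_t$ have initial Kodaira–Spencer class a constant multiple of $[\sigma\cdot\omega]$. Thus the Goto–Hitchin deformation exists for all time on these surfaces.

I do not know whether Theorem A holds for every compact Kähler Poisson manifold.

## 2. A criterion

Let $T$ be the complexified tangent bundle. We regard 2-forms as maps $T\to T^*$ and bivectors as maps $T^*\to T$, by contraction in the first slot. A star denotes the transpose and a dagger the Hermitian adjoint. On $T\oplus T^*$ we use
$$\langle v+\xi,w+\eta\rangle=\tfrac12(\xi(w)+\eta(v)),\qquad [v+\xi,w+\eta]=\mathcal L_v(w+\eta)-\iota_wd\xi .$$
A Dirac structure is an involutive maximal isotropic subbundle. Generalized complex structures correspond, through their $(-i)$-eigenbundles, to Dirac structures $L$ with $L\cap\bar L=0$. Two of them form a GK structure if they commute and $\langle-\mathcal J_0\mathcal J_1\cdot,\cdot\rangle$ is positive definite on real vectors.

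Put $e^B(v+\xi)=v+\xi+Bv$ and $\Gamma_B=e^BT$. The Dirac structure of the spinor $e^{b-i\omega}$ is $\Gamma_{-b+i\omega}$. That of $\mathcal J_\sigma$ is
$$L_\sigma=\{w+\sigma\xi+\xi:\ w\in T^{0,1},\ \xi\in T^{*1,0}\}.$$
For $z\in\mathbb C^*$, put $z\cdot L=\{v+z\xi:v+\xi\in L\}$. This operation preserves $L\cap T$, and
$$z\cdot(e^BL_\sigma)=e^{zB}L_{\sigma/z}. \tag{2}$$
For a real 2-form $F$,
$$e^F\mathcal J_\sigma e^{-F}=\begin{pmatrix}J-QF&Q\\FJ+J^*F-FQF&-(J-QF)^*\end{pmatrix}. \tag{3}$$
Hence, if $F\in\mathcal{GK}_{\sigma,\alpha}$, then $e^FL_\sigma=L_\tau$, where $\tau$ is holomorphic Poisson for the integrable complex structure $I=J-QF$ and $4\operatorname{Im}\tau=Q$ [Gu2, §3]. Since $FI=-J^*F$, we have $F(v,Iv)=F(v,Jv)$. So $F$ also tames $I$.

Given a real 2-form $\omega$, call a subspace $K\subset T_x$ **$\omega$-positive** if $\dim K\ge n$ and $i\omega(v,\bar v)>0$ for all nonzero $v\in K$. For example, $T^{0,1}_I$ is $\omega$-positive exactly when $\omega$ tames $I$. The next lemma is a variant of the criterion in [Gu2, §4].

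**Lemma 1.** *Let $L$ be a Dirac structure and $\omega$ a closed real 2-form. Suppose that, at every point and for both signs, $T\cap e^{\mp i\omega}L$ contains an $\omega$-positive subspace $K_\pm$. Then $(L,\Gamma_{i\omega})$ is a GK structure.*

*Proof.* Put $\ell_\pm=\{v\pm i\omega v:v\in K_\pm\}$. Then $\ell_+,\ell_-\subset L$ and $\ell_+,\bar\ell_-\subset\Gamma_{i\omega}$. By isotropy, the four spaces $\ell_\pm,\bar\ell_\pm$ are pairwise orthogonal for the Hermitian form $\langle u,\bar u'\rangle$.

For $u=v\pm i\omega v$ we have $\langle u,\bar u\rangle=\pm i\omega(v,\bar v)$. So this form is positive on $\ell_+,\bar\ell_+$ and negative on $\ell_-,\bar\ell_-$. The four spaces are therefore independent, each has dimension $n$, and
$$L=\ell_+\oplus\ell_-,\qquad \Gamma_{i\omega}=\ell_+\oplus\bar\ell_-.$$
These define commuting generalized complex structures. Minus their product is $\pm1$ on $\ell_\pm\oplus\bar\ell_\pm$, which gives positivity. ∎

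Call a smooth family of closed 2-forms $(B_t,\omega_t)_{t\in\mathbb R}$ **admissible** if:

* $B_t$ is complex, $\operatorname{Im}B_t$ is exact, and $B_0=0$;
* $\omega_t\in\alpha$ is real, and $\omega_0$ is Kähler;
* $(e^{B_t}L_{t\sigma},\omega_t)$ satisfies the hypothesis of Lemma 1 for every $t$.

**Lemma 2.** *If an admissible family exists, then the conclusion of Theorem A holds.*

*Proof.* We remove $\operatorname{Im}B_t$ by Moser's method. By Hodge theory, $\operatorname{Im}B_t=da_t$ with $a_t$ smooth in $t$ and $a_0=0$. Fix $t$, and for $s\in[0,1]$ put
$$\zeta_s=is\,a_{st},\qquad L^s=e^{d\zeta_s}L_{t\sigma}.$$
For $s>0$, (2) gives $L^s=s\cdot(e^{-\operatorname{Re}B_{st}}e^{B_{st}}L_{st\sigma})$, which is generalized complex by Lemma 1. So is $L^0=L_{t\sigma}$. Hence there is a unique real section $v_s+\xi_s$ congruent to $\dot\zeta_s$ modulo $L^s$.

Let $\phi_s$ be the flow of $v_s$, and put $c_s=\int_0^s\phi_r^*d\xi_r\,dr$. For a section $u$ of $L^0$, the section $u_s=e^{d\zeta_s}u$ satisfies $\dot u_s=-[\dot\zeta_s,u_s]$. Therefore
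$$\frac d{ds}\big(e^{-c_s}\phi_s^*u_s\big)=e^{-c_s}\phi_s^*[v_s+\xi_s-\dot\zeta_s,u_s]\in e^{-c_s}\phi_s^*L^s.$$
So the bundle $e^{-c_s}\phi_s^*L^s$ is constant, and $\phi_1^*L^1=e^{c_1}L_{t\sigma}$.

Apply $e^{-c_1}\phi_1^*e^{-\operatorname{Re}B_t}$ to the GK pair $(e^{B_t}L_{t\sigma},\Gamma_{i\omega_t})$. The result is the GK pair defined by $\mathcal J_{t\sigma}$ and
$$\psi_t=\exp\big(c_1+\phi_1^*\operatorname{Re}B_t-i\phi_1^*\omega_t\big).$$
We have $[\phi_1^*\omega_t]=\alpha$. The construction is smooth in $t$ and trivial at $t=0$.

Finally, we use two results of [Go1, §§1.4–1.6], neither of which requires smallness. First, the conormal bundle of a Poisson submanifold is $\mathcal J_{t\sigma}$-invariant for all $t$. Second, for any GK structure $(\mathcal J_0,\psi)$ with one pure spinor, a submanifold with $\mathcal J_0$-invariant conormal bundle is a GK submanifold whose pure spinor is the pullback of $\psi$. ∎

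We will twice use the following observation.

**Lemma 3.** *Let $U$ be a relatively open subset of $\mathbb R\times[0,\infty)$. Suppose it contains $\{0\}\times[0,\infty)$ and, for every $S>0$, a set $[-S,S]\times[r_S,\infty)$. Then $U$ contains the graph of a smooth function $r:\mathbb R\to[0,\infty)$ with $r(0)=0$.*

*Proof.* By compactness of $[0,r_1]$, the set $U$ contains $[-\delta,\delta]\times[0,\infty)$ for some $\delta>0$. Choose a smooth $r\geq0$ with $r(0)=0$ and $r(t)\ge r_{\lceil|t|\rceil}$ for $|t|\ge\delta$. ∎

## 3. Surfaces

We use two published theorems on a compact complex surface.

**Buchdahl's criterion [Bu].** Let $\rho_0,\rho_1$ be smooth real $\partial\bar\partial$-closed $(1,1)$-forms with $\rho_0>0$. Suppose that $\int\rho_1^2>0$, that $\int\rho_0\wedge\rho_1>0$, and that $\int_C\rho_1>0$ for every irreducible curve $C$ with $C^2<0$. Then $\rho_1+i\partial\bar\partial u>0$ for some smooth real function $u$.

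**The Hermitian Monge–Ampère theorem [C, TW].** Given a positive $(1,1)$-form $\rho$ and a positive volume form $\nu$, there are a smooth real function $u$ and a constant $c>0$ such that $\rho+i\partial\bar\partial u>0$ and $(\rho+i\partial\bar\partial u)^2=c\nu$.

### Proof of Theorem B

**Step 1: equation (1) becomes linear once the volume form is fixed.** Let $F$ tame $J$, and put $\mu=F^2/2$. Equation (1) is equivalent to $JF^{-1}+F^{-1}J^*=Q$. Both sides are real bivectors with no $(1,1)$-part, and $Q^{2,0}=-2i\sigma$. So (1) says that
$$\eta(F^{-1}\xi)=-\sigma(\xi,\eta)$$
for all $(1,0)$-forms $\xi,\eta$. In real dimension four, a symplectic basis shows that $\xi\wedge\eta\wedge F=-\eta(F^{-1}\xi)\,\mu$. Thus we must solve
$$F^{0,2}=\sigma\lrcorner\mu,\qquad F^2/2=\mu. \tag{4}$$
Given the first equation, the second is equivalent to
$$(F^{1,1})^2=2(1-|\sigma|^2_\mu)\,\mu. \tag{5}$$
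Taming means $F^{1,1}>0$. So a solution has $\mu\in\mathcal M$, and (iii) follows. Integrating $\Omega\wedge F=\langle\sigma,\Omega\rangle\mu$ gives (ii). Condition (i) is clear.

**Step 2: uniqueness.** This is the usual four-dimensional argument; compare [D]. Let $\eta$ be an exact real $(1,1)$-form of class $C^1$, with $\eta\wedge\rho=0$ for some positive $(1,1)$-form $\rho$. Then $\eta$ is anti-self-dual for the metric $\rho$. Hence $0=\int\eta^2=-\|\eta\|^2_{L^2}$, and $\eta=0$.

If $F,F'\in\alpha$ are taming solutions of (4) with the same $\mu$, apply this to $\eta=F-F'$ and $\rho=(F+F')^{1,1}$.

**Step 3: existence.** Assume (i)–(iii). For a positive volume form $\mu_0$ and $c>0$, put
$$\mu_c=\frac{c\,\mu_0}{1+c|\sigma|^2_{\mu_0}}. \tag{6}$$
Then $|\sigma|_{\mu_c}<1$. The integral $\int\mu_c$ increases from $0$ to $\mathcal V(\sigma)$, with positive derivative in $c$. So $\mu_c\in\mathcal M$ for exactly one $c$, and $\mathcal M\ne\emptyset$.

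Now take any $\mu\in\mathcal M$ and a taming form $F_0\in\alpha$. By (ii), the form $\sigma\lrcorner\mu-F_0^{0,2}$ pairs to zero with every holomorphic 2-form. By Serre duality it equals $\bar\partial a$ for a $(0,1)$-form $a$. Then $F_1=F_0+d(a+\bar a)$ satisfies $F_1^{0,2}=\sigma\lrcorner\mu$.

The forms $\rho_j=F_j^{1,1}$ are $\partial\bar\partial$-closed, because $dF_j=0$. They satisfy
$$\int\rho_j\wedge\rho_k=\alpha^2-2\operatorname{Re}\int F_j^{0,2}\wedge\overline{F_k^{0,2}}.$$
In particular,
$$\int\rho_1^2=2\int(1-|\sigma|_\mu^2)\,\mu>0. \tag{7}$$
Also $\int\rho_0^2>0$. The pairing $\int\gamma\wedge\bar\gamma'$ is positive definite on $(0,2)$-forms, so Cauchy–Schwarz gives $\int\rho_0\wedge\rho_1>0$. For every curve $C$,
$$\int_C\rho_1=\alpha\cdot C=\int_C\rho_0>0.$$

Buchdahl's criterion, followed by the Monge–Ampère theorem, gives $u$ and $c'>0$ with
$$\rho_1+i\partial\bar\partial u>0,\qquad(\rho_1+i\partial\bar\partial u)^2=2c'(1-|\sigma|_\mu^2)\,\mu.$$
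Since $\partial\bar\partial\rho_1=0$, the left side of the equation has integral $\int\rho_1^2$. So $c'=1$ by (7). By (5), the form $F=F_1+i\partial\bar\partial u$ is a taming solution of (4).

**Step 4: dependence on the data.** Fix a solution $F$ and an integer $k\ge1$. On exact real 2-forms of class $C^{k,1/2}$, consider
$$\eta\longmapsto\Big((F+\eta)^{0,2}-\sigma\lrcorner\mu,\ \tfrac12(F+\eta)^2-\mu\Big).$$
The target consists of pairs, of class $C^{k,1/2}$, formed by a $\bar\partial$-exact $(0,2)$-form and a real 4-form of integral zero. The derivative at $0$ is $\eta\mapsto(\eta^{0,2},F\wedge\eta)$. It is injective by Step 2.

For surjectivity, take $\eta=d(a+\bar a)+i\partial\bar\partial u$, and choose $a$ to obtain the first component. The scalar operator $u\mapsto F\wedge i\partial\bar\partial u$ is elliptic of index zero, and its kernel consists of the constants. Since $dF=0$, its range is exactly the space of 4-forms of integral zero. So we can choose $u$ to obtain the second component.

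The implicit function theorem therefore applies. By Step 2, the nearby solutions it produces for smooth data are the smooth solutions of Step 3. As $k$ is arbitrary, $F$ depends continuously on $\mu$ in the $C^\infty$ topology. ∎

Step 4 also applies to a smooth family $(J_t,\sigma_t,\mu_t)$ satisfying the hypotheses for a fixed $\alpha$, provided no $(X,J_t)$ has a nonzero holomorphic 2-form. In that case all $(0,2)$-forms are $\bar\partial$-exact, and we identify nearby bundles $\Lambda^{0,2}_{J_t}$ by projection. Hence **the solution depends smoothly on $t$**.

### Proof of Corollary C

Since $\sigma$ has a zero, each constant $\langle\sigma,\Omega\rangle$ vanishes. Since $\sigma\not\equiv0$, there is no nonzero holomorphic 2-form, and (ii) is vacuous. Near a smooth point of the reduced zero curve of $\sigma$, the function $|f|^{-2}$ is not integrable. So $\mathcal V(t\sigma)=\infty$ for all $t$, and only (i) remains.

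A Kähler class satisfies (i). Conversely, let $F_0\in\alpha$ tame $J$. Since $H^{2,0}(X)=0$, the class $\alpha$ has a closed $(1,1)$ representative. Buchdahl's criterion with $\rho_0=F_0^{1,1}$ shows that $\alpha$ is Kähler.

To obtain the family, use the volume forms (6) for $t\sigma$, with $\mu_0=\omega^2/2$. They depend smoothly on $t$. At $t=0$ the volume form is $\mu_0$, so the solution is $\omega$ by uniqueness. ∎

### Proof of Theorem A(a)

The case $\sigma\equiv0$ is trivial. If $\sigma$ has no zeros, then $c_1(X)=0$ and case (d), proved in §4, applies. In the remaining case we apply Theorem B twice.

Fix a Kähler form $\omega\in\alpha$. Corollary C gives a smooth family $F_t\in\mathcal{GK}_{it\sigma,\alpha}$ with $F_0=\omega$. Write
$$e^{F_t}L_{it\sigma}=L_{\tau_t},$$
where $\tau_t$ is holomorphic Poisson for a complex structure $I_t$ tamed by $F_t$.

For $t\ne0$, the tensors $\tau_t$ and $\sigma$ have the same zero set. For $t=0$, we have $(I_0,\tau_0)=(J,0)$. Thus for every $t$ the surface $(X,I_t)$ has no nonzero holomorphic 2-form, and $(I_t,-2\tau_t,\alpha)$ satisfies (i)–(iii).

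Using (6) again, we obtain a smooth family $G_t\in\mathcal{GK}_{-2\tau_t,\alpha}$ on $(X,I_t)$, with $G_0=\omega$. Let $I_t'$ be its second complex structure. Put
$$B_t=i(F_t-G_t),\qquad\omega_t=G_t.$$
The form $B_t$ is exact, and (2) gives
$$e^{B_t+i\omega_t}L_{t\sigma}=i\cdot L_{\tau_t},\qquad e^{B_t-i\omega_t}L_{t\sigma}=(-2i)\cdot\big(e^{G_t}L_{-2\tau_t}\big).$$
These meet $T$ in $T^{0,1}_{I_t}$ and $T^{0,1}_{I'_t}$ respectively. Since $G_t$ tames both complex structures, the family is admissible, and Lemma 2 applies. ∎

## 4. Commuting vector fields, and the case $c_1=0$

### Linear algebra

In this subsection we work at one point of a Kähler manifold $(X,\omega)$. We use the Hermitian norm $|v|^2=g(v,\bar v)$ and operator norms. Then $\omega:T\to T^*$ is an isometry, and
$$i\omega(v,\bar v)=|v^{0,1}|^2-|v^{1,0}|^2.$$
Vectors $V_1,\dots,V_l\in T^{1,0}$ define a map $V:\mathbb C^l\to T$. Covectors $\eta_1,\dots,\eta_l$ define a map $\eta:T\to\mathbb C^l$.

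The following formula was suggested by the symplectic groupoid of a toric Poisson structure, as used in [BG].

**Lemma 4.** *Suppose that $\eta_j^{0,1}=\iota_{V_j}\omega$ and $\eta_j(V_k)=\eta_k(V_j)$. Let $\kappa$ be a skew matrix, and put $\sigma'=V\kappa V^*$ and $E=V\kappa\eta$. If*
$$\|\sigma'\|+\|E|_{T^{1,0}}\|<1, \tag{8}$$
*then both spaces $T\cap e^{\eta^*\kappa\eta\mp i\omega}L_{\sigma'}$ contain an $\omega$-positive subspace.*

*Proof.* For $z=\pm i$, let $K=\{v:v^{1,0}=-zEv\}$. This space has dimension at least $n$. Write $v\in K$ as $v=w+Va$, with $w=v^{0,1}$ and $a=-z\kappa\eta v$. Then
$$\xi:=(z\omega-\eta^*\kappa\eta)v=z\big(\omega w+(\omega V-\eta^*)a\big)$$
has type $(1,0)$.

We have $V^*\omega w=-\eta w$, $V^*\omega V=0$ and $V^*\eta^*=\eta V$. Hence $V^*\xi=-z\eta v$, and $\sigma'\xi=v^{1,0}$. So $v+\xi\in L_{\sigma'}$, which means that $v\in e^{\eta^*\kappa\eta-z\omega}L_{\sigma'}$.

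Since $Ew=-\sigma'\omega w$,
$$|v^{1,0}|\le\|\sigma'\|\,|v^{0,1}|+\|E|_{T^{1,0}}\|\,|v^{1,0}|.$$
By (8), $|v^{1,0}|<|v^{0,1}|$ unless $v=0$. ∎

**Lemma 5.** *Let $\Pi=\operatorname{diag}(1,\dots,1,0,\dots,0)$. There is a smooth map $\lambda\mapsto\kappa(\lambda)$ on complex skew matrices, with $\kappa(0)=0$ and $\|\Pi\kappa\Pi\|<1$, having the following property. If $\theta_j$ are $(0,1)$-covectors with $\theta_j(\bar V_k)=i\Pi_{jk}$, and $\nu=\overline{\theta^*\kappa\theta}$, then*
$$e^\nu L_{V\lambda V^*}=L_{V\kappa V^*}.$$

*Proof.* Put
$$\lambda_1=\Pi\lambda\Pi,\qquad R=\tfrac12\Big(1+\sqrt{1+4\lambda_1^\dagger\lambda_1}\Big),\qquad\kappa_1=\lambda_1R^{-1}.$$
The matrix $\kappa_1$ is skew, because $(\lambda_1^\dagger\lambda_1)^*=\lambda_1\lambda_1^\dagger$ and $f(\lambda_1\lambda_1^\dagger)\lambda_1=\lambda_1f(\lambda_1^\dagger\lambda_1)$ for any function $f$. From $R^2-R=\lambda_1^\dagger\lambda_1$ we get
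$$\kappa_1^\dagger\kappa_1=1-R^{-1},\qquad \kappa_1^\dagger\lambda_1=R-1.$$
In particular, $\|\kappa_1\|<1$.

The matrix $D=1+\kappa_1^\dagger\lambda$ satisfies $(1-\Pi)D=1-\Pi$ and $D\Pi=\Pi R=R\Pi$. So it is invertible. Define $\kappa=\lambda D^{-1}$. It is skew because $\lambda$ and $\kappa_1^\dagger$ are skew, and $\Pi\kappa\Pi=\lambda_1R^{-1}=\kappa_1$.

The form $\nu$ has type $(2,0)$, and $V^*\nu V=-\Pi\bar\kappa\Pi=\kappa_1^\dagger$. For $\pi=V\lambda V^*$ and $\sigma'=V\kappa V^*$, it follows that
$$\sigma'(1+\nu\pi)=V\kappa DV^*=\pi.$$
This gives $e^\nu L_\pi\subset L_{\sigma'}$, and the dimensions agree. ∎

### Proof of Theorem A(d)

By Yau's theorem [Y], $\alpha$ contains a Ricci-flat Kähler form $\omega$. By Bochner's principle, $\sigma$ is parallel.

At each point choose a unitary frame $V$, and write $t\sigma=V\lambda V^*$. Apply Lemmas 4 and 5 with $\Pi=1$ and $\eta_j=\theta_j=\iota_{V_j}\omega$. Condition (8) holds because $E|_{T^{1,0}}=0$. The tensor
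$$\sigma'=2t\sigma\Big(1+\sqrt{1+4t^2\sigma^\dagger\sigma}\Big)^{-1}$$
is independent of the frame and is parallel. So is $\theta^*\kappa\theta=-\omega\sigma'\omega$. Hence $B_t=\theta^*\kappa\theta+\nu$ is real and closed, and $(B_t,\omega)$ is admissible. ∎

### An averaging lemma

Let $V_1,\dots,V_l$ be commuting holomorphic vector fields, and let $\omega\in\alpha$ be Kähler. By Hodge theory,
$$\iota_{V_j}\omega=\theta_j+i\bar\partial h_j, \tag{9}$$
where $\bar\theta_j$ is a closed holomorphic 1-form and $h_j$ is a complex function. Replacing $\omega$ by $\omega+i\partial\bar\partial u$ leaves $\theta_j$ unchanged and replaces $h_j$ by $h_j+V_ju$.

Let $g_a$, for $a\in\mathbb C^l$, be the holomorphic action generated by the $V_j$. Since $\mathcal L_{V_j}\omega=i\partial\bar\partial h_j$ and the fields commute, the functions $V_jh_k-V_kh_j$ and $V_j\bar h_k-\bar V_kh_j$ are pluriharmonic, hence constant. So for each $x\in X$, the bounded 1-form
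$$\vartheta_x=2\operatorname{Re}\sum_j h_j(g_ax)\,da_j$$
on $\mathbb C^l$ has constant differential. Stokes' theorem on large discs shows that $d\vartheta_x=0$. In particular, for every Kähler form,
$$V_jh_k=V_kh_j. \tag{10}$$

**Lemma 6.** *There is a smooth family of Kähler forms $\omega^r\in\alpha$, for $r\ge0$, with $\omega^0=\omega$, whose potentials in (9) satisfy $|dh_j^r|_{\omega^r}\le Cr^{-1/2}$ for $r>0$.*

*Proof.* Put $\varphi(a,x)=\int_0^a\vartheta_x$. Then
$$g_a^*\omega=\omega+i\partial\bar\partial\varphi(a,\cdot),\qquad\varphi(a+b,x)=\varphi(b,x)+\varphi(a,g_bx).$$
In each identity the two sides agree at $a=0$ and have the same derivatives in $a$. Differentiating the second at $b=0$ gives $\partial_{a_j}\varphi=h_j+V_j\varphi$.

For $y\in\mathbb C^l$, define the real function
$$p(y,x)=\frac{\varphi(ry,x)}r=2\operatorname{Re}\int_0^1\sum_j y_jh_j(g_{sry}x)\,ds.$$
It extends smoothly to $r=0$, and $|p|\le C_0|y|$ with $C_0$ independent of $r$. Each of its derivatives grows at most exponentially in $|y|$, locally uniformly in $r$. This is because $g_a$ is a composite of $O(1+|a|)$ maps from a compact family. Thus
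$$u_r=r\log\int_{\mathbb C^l}e^{p-|y|^2}dy,\qquad\omega^r=\omega+i\partial\bar\partial u_r$$
are smooth, and we may differentiate under the integral.

Let $\mathbb E$ denote expectation for the probability measure proportional to $e^{p-|y|^2}dy$. For $v\in T^{1,0}$, differentiation gives
$$-i\omega^r(v,\bar v)=\mathbb E\,|dg_{ry}v|_\omega^2+r\,\mathbb E\,|vp-\mathbb E(vp)|^2. \tag{11}$$
So $\omega^r$ is Kähler. Integration by parts in $y$ gives
$$h_j^r=h_j+V_ju_r=\mathbb E(h_j+rV_jp)=\mathbb E(\partial_{y_j}p)=\mathbb E(\bar y_j).$$
Consequently $vh_j^r=\mathbb E\big[\bar y_j\,(vp-\mathbb E(vp))\big]$. For $v$ of type $(1,0)$ or $(0,1)$, Cauchy–Schwarz and (11) give
$$|vh_j^r|^2\le r^{-1}\,\mathbb E(|y|^2)\,|v|^2_{\omega^r}.$$
Finally, the bound $|p|\le C_0|y|$ bounds $\mathbb E(|y|^2)$ independently of $r$ and $x$. ∎

### Proof of Theorem A(b)

The function $-i\theta_j(\bar V_k)$ is antiholomorphic, hence constant. It is the pointwise Hermitian product of $\theta_j$ and $\iota_{V_k}\omega$. Integrating and using (9), we see that it equals $(\theta_j,\theta_k)_{L^2}/\operatorname{Vol}(X)$. This matrix is Hermitian and positive semidefinite. After a linear change of the $V_j$, we may therefore assume that $\theta_j(\bar V_k)=i\Pi_{jk}$, with $\Pi$ as in Lemma 5.

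Write $\sigma=V\lambda V^*$ with $\lambda$ constant and skew. Put
$$\kappa=\kappa(t\lambda),\qquad\eta_j=\theta_j+i\,dh_j^r,\qquad B_{t,r}=\eta^*\kappa\eta+\overline{\theta^*\kappa\theta}.$$
The form $B_{t,r}$ is closed and cohomologous to the real form $2\operatorname{Re}(\theta^*\kappa\theta)$. By Lemma 5,
$$e^{B_{t,r}}L_{t\sigma}=e^{\eta^*\kappa\eta}L_{V\kappa V^*}.$$
By (9) and (10), Lemma 4 applies to $\omega^r$ as soon as (8) holds.

The Gram matrix of the $V_j$ for $\omega^r$ is
$$-i\omega^r(V_j,\bar V_k)=\Pi_{jk}+\bar V_kh_j^r.$$
Lemma 6 gives $|V_j|^2\le1+Cr^{-1/2}|V_j|$. So the $V_j$ stay bounded, and their Gram matrix tends uniformly to $\Pi$ as $r\to\infty$. Hence $A=(V^\dagger V)^{1/2}\to\Pi$. The polar decomposition of $V$ and Lemma 6 give
$$\|V\kappa V^*\|\le\|A\kappa A^*\|\longrightarrow\|\Pi\kappa\Pi\|<1,\qquad\|E|_{T^{1,0}}\|=\|V\kappa\,\partial h^r\|\longrightarrow0.$$
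The convergence is uniform on $X$ and for $t$ in compact sets. Also, (8) holds at $t=0$ for every $r$.

Lemma 3 now gives a function $r(t)$ along which (8) holds everywhere on $X$. The family $(B_{t,r(t)},\omega^{r(t)})$ is admissible. ∎

## 5. Projective space: proof of Theorem A(c)

We use the Hamiltonian flow construction of Hitchin [H1] and Gualtieri [Gu1]. The new point is to slow the flow away from $Z$, so that positivity persists for an arbitrarily long time.

In this section $Q=4\operatorname{Im}(i\sigma)$. On functions we put $d^c=-J^*d$, so that $dd^c=2i\partial\bar\partial$. Replacing the $P_j$ by powers, assume that they all have degree $m$.

**The Hamiltonian.** A Kähler form $\omega\in\alpha$ lifts to $dd^c\Psi$ on $\mathbb C^{n+1}\setminus\{0\}$, where $\Psi(\lambda z)=\Psi(z)+c\log|\lambda|^2$ for some $c>0$. The function
$$\varphi=\Psi-\frac cm\log\sum_j|P_j|^2$$
descends to $X\setminus Z$ and tends to $+\infty$ at $Z$. On $X\setminus Z$ we have $\omega=\rho+dd^c\varphi$, where $\rho\ge0$ is the pullback of a multiple of the Fubini–Study form by $[P_1:\dots:P_N]$.

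Since the $P_j$ are Casimirs, $W=Qd\varphi$ is the projection of the $\mathbb C^*$-invariant Hamiltonian vector field of $\Psi$. So $W$ extends smoothly to $X$. For the same reason $\iota_W\rho=0$, and $\rho$ has local potentials $u$ with $Qdu=0$. Since $Q$ and $JQ$ are skew,
$$d\varphi(W)=d^c\varphi(W)=0.$$
The flow $\phi_a$ of $W$ therefore preserves $X\setminus Z$, $\varphi$ and $\rho$.

**The slowed flow.** Fix a smooth nondecreasing function $q$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $0<\epsilon\le1$, put
$$\chi=\epsilon+(1-\epsilon)q(\epsilon\varphi),\qquad\omega_\chi=\rho+d(\chi\,d^c\varphi).$$
Write $\chi'$ for the derivative of $\chi$ with respect to $\varphi$, so that $0\le\chi'\le\epsilon\sup q'$. Near $Z$ we have $\chi=1$. Thus $\omega_\chi=\omega+d((\chi-1)d^c\varphi)$ is a smooth closed $(1,1)$-form in $\alpha$.

Let $\Phi_s$ be the flow of $\chi W$, and put $F_t=\int_0^1\Phi_{st}^*\omega_\chi\,ds$. We claim that
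$$\Phi_t^*L_{i\sigma}=e^{tF_t}L_{i\sigma}. \tag{12}$$
Locally off $Z$ there is a function $u$ with $\omega_\chi=dd^cu$ and $\chi W=Qdu$. Then $\mathcal J_{i\sigma}du=\chi W+d^cu$. Bracketing with this section preserves $L_{i\sigma}$, since $du+i\mathcal J_{i\sigma}du\in L_{i\sigma}$ and $[du,\cdot]=0$. So the operator
$$w+\xi\longmapsto\mathcal L_{\chi W}(w+\xi)-\iota_w\omega_\chi$$
preserves sections of $L_{i\sigma}$ off $Z$, and everywhere by continuity. Integrating as in Lemma 2 gives (12).

**Positivity.** Fix $S>0$. We show that, for all sufficiently small $\epsilon$, the form $\Phi_s^*\omega_\chi$ tames $J$ for every $|s|\le S$. Norms below are taken with respect to $\omega$.

Apply (12) and (3) with $\epsilon=1$. Since $Q$ vanishes on $Z$, we get $\phi_a^*J=J$ at points of $Z$. So $\phi_a^*\omega$ tames $J$ there. By compactness there are $c_S,\delta_S>0$ and a neighbourhood $N_S$ of $Z$ such that
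$$\phi_a^*\omega(v,Jv)\ge c_S|v|^2 \tag{13}$$
for real $v$ and $|a|\le S$, provided either $|a|\le\delta_S$ or $v$ is based in $N_S$.

On $X\setminus Z$ we have $\Phi_s(x)=\phi_a(x)$ with $a=s\chi(x)$. For small $\epsilon$, inequality (13) applies to this value of $a$ at every point. Indeed, either $\varphi\le1/\epsilon$, in which case $|a|\le S\epsilon$, or the point lies in $N_S$.

Put $\gamma_a=\phi_a^*d^c\varphi$. Then $\partial_a\gamma_a=\phi_a^*\iota_W\omega$ is uniformly bounded for $|a|\le S$. Since $d^c\varphi(W)=0$, we have $\Phi_s^*d^c\varphi=\gamma_{s\chi}$. Also $\Phi_s^*\rho=\rho$. Therefore
$$\Phi_s^*\omega_\chi=\rho+d(\chi\gamma_{s\chi})=(1-\chi)\rho+\chi\,\phi_a^*\omega+\chi'\,d\varphi\wedge(d^c\varphi+\zeta),$$
where the right side is evaluated at $a=s\chi$, and
$$\zeta=\gamma_a-\gamma_0+a\,\partial_a\gamma_a,\qquad|\zeta|\le C_S\chi.$$
The constant $C_S$ does not depend on $\epsilon$. With $p=(d\varphi(v)^2+d\varphi(Jv)^2)^{1/2}$, we obtain
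$$\Phi_s^*\omega_\chi(v,Jv)\ge c_S\chi|v|^2+\chi'\big(p^2-2C_S\chi p|v|\big)\ge\chi\big(c_S-C_S^2\chi'\big)|v|^2.$$
This is positive for small $\epsilon$. On $Z$ the form equals $\phi_s^*\omega$, which tames $J$. This proves the claim.

**Conclusion.** Put $\epsilon=1/(1+r)$. At $s=0$ the form
$$\omega_\chi=(1-\chi)\rho+\chi\omega+\chi'd\varphi\wedge d^c\varphi$$
is Kähler for every $\epsilon$. By Lemma 3, we can choose $\epsilon$ smoothly in $t$, equal to $1$ at $t=0$, so that $\Phi_s^*\omega_\chi$ tames $J$ for $|s|\le2|t|$. Using this value of $\epsilon$ in both $F_t$ and $F_{-t}$, set
$$\omega_t=\tfrac12(F_t+F_{-t})=\tfrac12\int_{-1}^1\Phi_{st}^*\omega_\chi\,ds,\qquad B_t=\tfrac i2(F_t-F_{-t}).$$
Then $B_t$ is exact, $\omega_t\in\alpha$, and $\omega_t$ tames both $\Phi_t^*J$ and $\Phi_{-t}^*J$. For $t\neq0$, (2) and (12) give
$$e^{B_t\pm i\omega_t}L_{t\sigma}=e^{\pm iF_{\pm t}}L_{t\sigma}=(i/t)\cdot\Phi_{\pm t}^*L_{i\sigma}.$$
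These meet $T$ in the $\omega_t$-positive bundles $\Phi_{\pm t}^*T^{0,1}$. At $t=0$ both intersections are $T^{0,1}$. So the family is admissible, and Lemma 2 completes the proof of Theorem A. ∎

## References

[APS] V. Apostolov, B. Pym, J. Streets, *Poisson K-stability and the semiclassical Yau–Tian–Donaldson correspondence*, arXiv:2607.06688.

[ASU] V. Apostolov, J. Streets, Y. Ustinovskiy, *The Riemannian and symplectic geometry of the space of generalized Kähler structures*, arXiv:2302.07314.

[BG] F. Bischoff, M. Gualtieri, *Brane quantization of toric Poisson varieties*, arXiv:2108.01658.

[Bo] L. Boulanger, *Toric generalized Kähler structures*, arXiv:1509.06785.

[Bu] N. Buchdahl, *On compact Kähler surfaces*, Ann. Inst. Fourier 49 (1999), 287–302; *A Nakai–Moishezon criterion for non-Kähler surfaces*, ibid. 50 (2000), 1533–1538.

[C] P. Cherrier, *Équations de Monge–Ampère sur les variétés hermitiennes compactes*, Bull. Sci. Math. 111 (1987), 343–385.

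[D] S. Donaldson, *Two-forms on four-manifolds and elliptic equations*, in *Inspired by S. S. Chern*, World Scientific, 2006.

[Go1] R. Goto, *Poisson structures and generalized Kähler submanifolds*, arXiv:0712.2685.

[Go2] R. Goto, *Deformations of generalized complex and generalized Kähler structures*, arXiv:0705.2495.

[Go3] R. Goto, *Unobstructed K-deformations of generalized complex structures and bihermitian structures*, arXiv:0911.2958.

[Go4] R. Goto, *Scalar curvature as moment map in generalized Kähler geometry*, arXiv:1612.08190.

[Gu1] M. Gualtieri, *Branes on Poisson varieties*, arXiv:0710.2719.

[Gu2] M. Gualtieri, *Generalized Kähler metrics from Hamiltonian deformations*, arXiv:1807.09704.

[H1] N. Hitchin, *Bihermitian metrics on Del Pezzo surfaces*, arXiv:math/0608213.

[H2] N. Hitchin, *Deformations of holomorphic Poisson manifolds*, arXiv:1105.4775.

[S] J. Streets, *Pluriclosed flow on Kähler manifolds*, arXiv:2611.11614.

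[TW] V. Tosatti, B. Weinkove, *The complex Monge–Ampère equation on compact Hermitian manifolds*, J. Amer. Math. Soc. 23 (2010), 1187–1195.

[Y] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I*, Comm. Pure Appl. Math. 31 (1978), 339–411.
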